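\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\<{\langle}
\def\>{\rangle}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}

\title{Sums of Powers of the Vandermonde\\ in Deterministic Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The partition function of a log-gas on the line is a determinant or a
Pfaffian for $\beta=1,2,4$. For the other even $\beta$ it is a hyperpfaffian,
which gives no efficient way of evaluating it. We show that for every fixed
rational $\beta>0$, and for arbitrary real nodes and positive weights, it can
be approximated to relative error $\varepsilon$ by a deterministic algorithm
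whose running time is polynomial in the length of the input and subpolynomial
in $1/\varepsilon$. The same follows for correlation functions, gap
probabilities and Hankel hyperdeterminants of positive definite moment
sequences. These gases can also be sampled exactly in expected polynomial
time.
\end{abstract}

\section{Introduction}

Let $Y$ be a set of $N$ real numbers, called nodes, and let $w$ be a positive
function on $Y$. For $\beta>0$, give to each subset $X$ of $Y$ the weight
\begin{equation}
W(X)=\prod_{x\in X}w(x)\prod_{\substack{x,y\in X\\ x<y}}(y-x)^\beta .
\end{equation}
The discrete log-gas, or $\beta$-ensemble, with $n$ particles is the
probability measure $\mu_n=W/Z_n$ on $n$-element subsets, where
\begin{equation}\label{Z}
Z_n=\sum_{|X|=n}W(X).
\end{equation}
This sum has exponentially many terms. For $\beta=2$ it is nevertheless a
Hankel determinant, and for $\beta=1,4$ de Bruijn's formulas \cite{dB} turn it
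into a Pfaffian. In these three cases it can be computed in polynomial time,
whatever the weights.

Luque and Thibon \cite{LT1} extended de Bruijn's formulas and expressed
(\ref{Z}), for every even $\beta$, as a hyperpfaffian in the sense of Barvinok
\cite{Ba}. They later studied it as a Hankel hyperdeterminant \cite{LT2}.
Sinclair and Wells \cite{SW} have obtained hyperpfaffian formulas for the
correlation functions when $\beta$ is an even square. However, no analogue of
Gaussian elimination is known for these polynomials. For general $\beta$, the
closed forms given by Selberg's integral and the matrix models of \cite{DE}
require special weights.

One may then ask for an approximation. For $\beta\le2$, Anari, Liu, Oveis
Gharan and Vinzant \cite{ALOV} gave a randomized polynomial time scheme. It
rests on a log-concavity property of powers of principal minors which is
limited to that range. For large exponents, sums of powers of principal minors
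are in general NP-hard to approximate, even within an exponential factor
(Ohsaka; see \cite{OM}). For one-dimensional spin systems with power-law
interactions, tensor networks give quasi-polynomial algorithms at all
temperatures \cite{AKKK}.

It turns out that, as far as approximation is concerned, the values $1,2,4$
are not special.

\begin{theorem}\label{main}
Fix a rational number $\beta>0$. There is a deterministic algorithm which,
given $n\le N$, rational nodes and positive rational weights of total bit
length $L\ge2$, and $\varepsilon=2^{-k}$, computes a rational number $\hat Z$
with $e^{-\varepsilon}Z_n\le\hat Z\le e^{\varepsilon}Z_n$ in at most
\begin{equation}\label{time}
\exp\Big(C_\beta\sqrt{\log L\,\log(L/\varepsilon)}\Big)
\end{equation}
bit operations.
\end{theorem}

For every fixed $\theta>0$, the bound (\ref{time}) is
$L^{O(1)}\varepsilon^{-\theta}$. Thus the algorithm is a fully polynomial
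approximation scheme, and its dependence on the precision is better than the
$\varepsilon^{-2}$ of Monte Carlo averaging. Nothing is assumed about the
weights or the spacing of the nodes.

The proof goes as follows. We cut the line into dyadic intervals and describe
the particles of an interval by moments, as in the fast multipole method
\cite{GR}. An interval touches its neighbours, so about $\log L$ scales
contribute to their interaction, and the worst-case interaction is far too
large for its exponential to be expanded. In Section~\ref{PL} we show that the
typical fluctuation is of order one at each scale, for all weights.
Section~\ref{tame} turns this into a condition which can be checked
recursively on the dyadic tree with polynomially many states. In
Section~\ref{scheme} we prove that, under this condition, the Boltzmann factor
between an interval and its complement has polynomial rank, up to a small
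relative error in every entry. The configurations of each interval can then be
replaced by a short list with positive coefficients. This use of
Carath\'eodory's theorem is the recombination step of Litterer and Lyons
\cite{LL}. Consequences are collected in the last two sections.

The letter $C$ denotes constants which depend only on $\beta$ and may change
from line to line.

\section{The Pr\'ekopa--Leindler inequality}\label{PL}

We shall use the discrete inequality of Klartag and Lehec \cite{KL}, in the
form given in \cite[Theorem 1.2]{HKS}. If $f_1,\dots,f_4$ are nonnegative
functions on $\Z^N$ such that
$$
f_1(x)f_2(y)\le f_3\Big(\Big\lfloor\frac{x+y}2\Big\rfloor\Big)
f_4\Big(\Big\lceil\frac{x+y}2\Big\rceil\Big)\qquad\text{for all }x,y,
$$
the rounding being coordinatewise, then
\begin{equation}\label{KL}
\sum f_1\ \sum f_2\le\sum f_3\ \sum f_4 .
\end{equation}
This inequality was applied to discrete log-gases in \cite{BKM} to prove
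log-concavity. The deduction of concentration from inequalities of this kind
goes back to Maurey \cite{Ma}; see \cite{Jo} for an application to the gaps of
continuous $\beta$-ensembles.

\subsection{Sorting two configurations}

The height function of $X\subseteq Y$ is $h_X(x)=|X\cap(-\infty,x]|$. Let $X$
and $X'$ have sizes differing by at most one. The floor and the ceiling of
$(h_X+h_{X'})/2$ are the height functions of two subsets $X^-$ and $X^+$.
Their sizes are $\min(|X|,|X'|)$ and $\max(|X|,|X'|)$, and
$1_{X^-}+1_{X^+}=1_X+1_{X'}$. With $d=h_X-h_{X'}$, put
\begin{equation}\label{G}
G(X,X')=\iint_{x<y}\Big\lfloor\frac{(d(y)-d(x))^2}4\Big\rfloor
\frac{dx\,dy}{(y-x)^2}.
\end{equation}
Then
\begin{equation}\label{sort}
W(X^-)W(X^+)=e^{\beta G(X,X')}\,W(X)W(X').
\end{equation}
Indeed, let $\sigma=1_X-1_{X'}$ and $\tau=1_{X^+}-1_{X^-}$, and for nodes
$a<b$ let $c_{ab}=\tau_a\tau_b-\sigma_a\sigma_b$. The logarithm of
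$W(X^-)W(X^+)/W(X)W(X')$ is $\frac\beta2\sum c_{ab}\log(b-a)$. The function
$h_{X^+}-h_{X^-}$ is the residue of $d$ modulo $2$, and $\sigma^2=\tau^2$, so
that
$$
4\Big\lfloor\frac{(d(y)-d(x))^2}4\Big\rfloor
=\Big(\sum_{x<a\le y}\sigma_a\Big)^2-\Big(\sum_{x<a\le y}\tau_a\Big)^2
=-2\sum_{x<a<b\le y}c_{ab}.
$$
In particular, the sum of all the $c_{ab}$ is zero. Since
$$
\int_{-R}^a\int_b^R\frac{dy\,dx}{(y-x)^2}=\log\frac R2-\log(b-a)+o(1)
\qquad(R\to\infty),
$$
we get $G=\frac12\sum c_{ab}\log(b-a)$, which is (\ref{sort}).

{\footnotesize
\begin{example}
For $X=\{1,2\}$ and $X'=\{3,4\}$, the sorted sets are $\{2,4\}$ and $\{1,3\}$,
and the product of the weights is multiplied by $4^\beta$. The integrand of
(\ref{G}) is supported by $(-\infty,1)\times(2,3)$ and
$(2,3)\times(4,\infty)$, and each of these contributes $\log 2$.
\end{example}}

Identify $X$ with the vector $(h_X(y))_{y\in Y}\in\Z^N$, and write $\E_n$ for
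the expectation under $\mu_n$. Let $|n-m|\le1$, and let $f,f'$ be nonnegative
functions on the subsets of sizes $n$ and $m$. Apply (\ref{KL}) to $fW$, $f'W$
and the restrictions of $W$ to the sizes $\min(n,m)$ and $\max(n,m)$, all
extended by zero. By (\ref{sort}),
\begin{equation}\label{tau}
f(X)f'(X')\le e^{\beta G(X,X')}\ \text{ for all }X,X'
\quad\Longrightarrow\quad \E_nf\cdot\E_mf'\le1 .
\end{equation}

\subsection{Fluctuations of dyadic averages}

The dyadic intervals of level $j\in\Z$ are the $[k2^{-j},(k+1)2^{-j})$,
$k\in\Z$. The left and right halves of such an interval $Q$ are denoted by
$Q'$ and $Q''$, and $\<f\>_Q$ is the mean of $f$ over $Q$. A \emph{pair}
$\pi=(P,Q)$ consists of two adjacent dyadic intervals of the same length, $P$
being on the left. We set
$$
\nabla_\pi f=\<f\>_Q-\<f\>_P,\qquad \nabla_Qf=\nabla_{(Q',Q'')}f .
$$
An integer $k$ satisfies $k^2\le1+4\lfloor k^2/4\rfloor$, and $y-x\le2|Q|$ on
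$P\times Q$. Jensen's inequality therefore gives
\begin{equation}\label{lip}
\big(\nabla_\pi(h_X-h_{X'})\big)^2\le1+16\,G_\pi ,
\end{equation}
where $G_\pi$ is the part of the integral (\ref{G}) over $P\times Q$.

The algorithm will need a rough estimate of the mean height. We say that
$h^*=\sum_{y\in Y}m_y1_{[y,\infty)}$, where the $m_y\in[0,1]$ are multiples of
$1/N$, is a \emph{guide} for $\mu_n$ if
\begin{equation}\label{guide}
\sup_x|h^*(x)-\E_{n-1}h_X(x)|\le1 .
\end{equation}
The expectation is taken with $n-1$ particles, so that guides can be computed
by induction. Until Section~\ref{guides} we fix a guide for $\mu_n$, and for
every $X\subseteq Y$ we write
$$
d_X=h_X-h^* .
$$
By (\ref{lip}), $s\nabla_\pi(h_X-h_{X'})\le|s|+4s^2/\beta+\beta G$ for real
$s$. Using (\ref{tau}) with $m=n-1$, then Jensen's inequality in $X'$ and
(\ref{guide}), we obtain
$\E_n\exp(s\nabla_\pi d_X)\le\exp(3|s|+4s^2/\beta)$. Hence, for every pair,
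\begin{equation}\label{one}
\E_n(\nabla_\pi d_X)^2\le C,\qquad
\mu_n\big((\nabla_\pi d_X)^2>Ct\big)\le e^{-t}\quad(t\ge1).
\end{equation}

We also need to control many scales together. Define the seminorm $o_Q$ by
\begin{equation}\label{osc}
o_Q(f)^2=\sum_{R\subseteq Q}\frac{|R|^2}{|Q|^2}(\nabla_Rf)^2
=(\nabla_Qf)^2+\frac{o_{Q'}(f)^2+o_{Q''}(f)^2}4,
\end{equation}
where $R$ runs over the dyadic subintervals of $Q$. The coefficients
$|R|^2/|Q|^2$ add up to $2$. Given an integer $\ell\ge2$, to be chosen below,
let $\partial J$ be the set of the $2\ell+1$ dyadic intervals $Q\subseteq J$
which share an endpoint with $J$ and satisfy $|Q|\ge2^{-\ell}|J|$. Put
$$
\|f\|_J^2=\sum_{Q\in\partial J}o_Q(f)^2 .
$$
Then
\begin{equation}\label{many}
\mu_n\big(\|d_X\|_J^2>Ct\big)\le e^{-t}\qquad(t\ge\ell).
\end{equation}
To see this, note that $\|f\|_J^2=\sum_R\lambda_R(\nabla_Rf)^2$ with
$0\le\lambda_R\le4/3$ and $\sum\lambda_R\le6\ell$. The rectangles
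$R'\times R''$ are disjoint, so (\ref{lip}) implies
$$
\|h_X-h_{X'}\|_J^2\le6\ell+22\,G(X,X').
$$
By (\ref{one}) and Markov's inequality, there is $r\le C\sqrt\ell$ such that
the event ${\cal B}=\{\|d_X\|_J\le r\}$ has probability at least $1/2$. Let
${\cal A}=\{\|d_X\|_J>r+\rho\}$, where $\rho^2=6\ell+22(t+1)/\beta$. On
${\cal A}\times{\cal B}$ we have $\beta G\ge t+1$. Thus (\ref{tau}), with
$m=n$, gives $\mu_n({\cal A})\le2e^{-t-1}$, and (\ref{many}) follows.

\section{Tame configurations}\label{tame}

\subsection{Choice of the grid}

We may assume $N\ge2$. An affine change of variable of slope $a>0$ multiplies
$Z_n$ by $a^{\beta n(n-1)/2}$, so we may also assume that
$Y\subset[\frac14,\frac12]$. Let $B\ge2$ be the least integer such that
$2^{-B}$ is smaller than all distances between nodes. We have $B=O(L)$.

We next translate the nodes away from the dyadic points, in the spirit of
Arora's shifted dissections \cite{Ar}. Let $q=2NB+1$. For a node $y$ and
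$2\le j\le B$, the numbers $2^j(y+i/4q)$, $0\le i<q$, are equally spaced modulo
$1$, because $q$ is odd. At most one of them is at distance less than $1/2q$
from $\Z$. Some $i$ is therefore good for all $y$ and $j$, and we find it by
trial. After translating by $i/4q$ and setting
$\ell=\lceil\log_2(16qL)\rceil$, we have $Y\subset[\frac14,\frac34)$ and
\begin{equation}\label{sep}
{\rm dist}(Y,2^{-j}\Z)>2^{-j-\ell}\qquad(0\le j\le B).
\end{equation}
Moreover $\log L\le\ell\le C\log L$.

A dyadic interval is \emph{active} if its level is in $[0,B)$ and it contains
a node. There are at most $NB$ active intervals. Together with their halves,
they form a binary tree with root $[0,1)$, whose leaves are inactive. An
inactive dyadic subinterval of $[0,1)$ contains at most one node.

\subsection{Labels}

The quantities $\<d_X\>_Q$ and $o_Q(d_X)^2$ take too many values, so we replace
them by integers which obey exact recursions. Let $X\subseteq Y$ be arbitrary.
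For a dyadic $Q\subseteq[0,1)$, let $k_Q=|X\cap Q|$, and let $p_Q$ be the
number of points of $X$ to the left of $Q$.

If $Q$ is inactive, put $a_Q=0$. If $Q$ is active, let $a_Q$ be
$(a_{Q'}+a_{Q''}+k_{Q'})/2$, rounded down to a multiple of $1/B$. The number
$\<h_X\>_Q-p_Q$ satisfies the same recursion without rounding, and lies in
$[0,1]$ when $Q$ is inactive. It therefore lies between $a_Q$ and $a_Q+2$.
Consequently the integer $D_Q=p_Q+\lfloor a_Q-\<h^*\>_Q\rfloor$ satisfies
\begin{equation}\label{D}
0\le\<d_X\>_Q-D_Q\le3 .
\end{equation}
Next, put $E_Q=0$ if $Q$ is inactive, and
$$
E_Q=(D_{Q''}-D_{Q'})^2+\lceil(E_{Q'}+E_{Q''})/4\rceil
$$
if $Q$ is active. On an inactive interval $d_X$ has at most one jump, of size
at most $1$, so that $o_Q(d_X)^2\le2$. An induction based on (\ref{osc}) and
(\ref{D}) now gives
\begin{equation}\label{E}
o_Q(d_X)^2\le2E_Q+38,\qquad E_Q\le2\,o_Q(d_X)^2+38 .
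\end{equation}

Let $0<\delta<1/10$ and $\Lambda=C_0\lceil\ell+\log_2(1/\delta)\rceil$, where
$C_0$ is a large integer depending only on $\beta$. We say that $X$
\emph{passes the test} at an active interval $J$ if
\begin{itemize}
\item[(a)] $\sum_{Q\in\partial J}E_Q\le\Lambda$;
\item[(b)] $(D_Q-D_P)^2\le\Lambda$ for the $\ell+1$ pairs $(P,Q)$ with
$P\in\partial J'$ and $Q\in\partial J''$.
\end{itemize}
The outcome depends only on $X\cap J$. We call $X$ \emph{tame} if it passes all
the tests. For $J$ in the tree, a subset $S$ of $Y\cap J$ is \emph{$J$-tame} if
it passes the tests at all active intervals contained in $J$.

The \emph{label} of $X$ at $J$ is
$$
\big(k_J,\ a_J,\ (D_Q-p_J,E_Q)_{Q\in\partial J}\big).
$$
It too depends only on $X\cap J$. If $J$ is active, the labels at $J'$ and
$J''$ determine both the label at $J$ and the outcome of the test at $J$. This
is because $\partial J\setminus\{J\}\subset\partial J'\cup\partial J''$,
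$p_{J'}=p_J$ and $p_{J''}=p_J+k_{J'}$. Going up the tree, we obtain the
following substitution rule.

\begin{lemma}\label{subst}
Let $S$ and $S_0$ be $J$-tame with the same label at $J$, and let
$T\subseteq Y\setminus J$. Then $S\cup T$ is tame if and only if $S_0\cup T$ is
tame.
\end{lemma}

There are few labels. From now on, $K$ denotes any quantity of the form
$$
K=\exp\big(C\sqrt{\ell\Lambda}\big).
$$
Polynomials in $L$, $\Lambda$ and $K$ are again bounded by such a quantity. The
number of vectors of $\Z^m$ with $\ell^1$ norm at most $R$ is at most
$2^m\binom{m+R}m\le(2e(1+R/m))^m$, so that
\begin{equation}\label{count}
\#\Big\{v\in\Z^m:\ \sum|v_i|\le C\Lambda\Big\}\le K\qquad(\ell\le m\le3\ell).
\end{equation}
For a $J$-tame set, there are at most $(N+1)(NB+1)$ values of $(k_J,a_J)$, and
$a_J$ determines $D_J-p_J$. The $E_Q$, $Q\in\partial J$, have sum at most
$\Lambda$. If $R$ is a half of $Q$, then
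$|\<d_X\>_R-\<d_X\>_Q|=\frac12|\nabla_Qd_X|$, whence $|D_R-D_Q|\le C(1+E_Q)$
by (\ref{D}) and (\ref{E}). Applying (\ref{count}) to the $E_Q$ and to these
increments, we conclude that \emph{the $J$-tame sets have at most $K$ distinct
labels}.

\subsection{Properties of tame sets}

By (\ref{D}) and (\ref{E}), if $X$ fails the test at $J$, then either
$2\|d_X\|_J^2\ge\Lambda-38(2\ell+1)$, or $|\nabla_\pi d_X|\ge\sqrt\Lambda-3$
for one of the pairs in (b). We apply (\ref{one}) and (\ref{many}) with
$t=2\ell+\log(1/\delta)$ and sum over at most $(\ell+2)NB\le e^{2\ell}$ events.
For $C_0$ large enough, this gives
\begin{equation}\label{prob}
\mu_n(X\text{ is tame})\ge1-\delta .
\end{equation}

In the other direction, every tame $X$ satisfies
\begin{align}
\|d_X\|_J^2&\le C\Lambda&&\text{for all dyadic $J\subset\R$ of level in $[0,B)$},
\label{tameA}\\
|\nabla_\pi d_X|&\le C\sqrt\Lambda&&\text{for all pairs $\pi$ in $\R$}.
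\label{tameB}
\end{align}
The first bound follows from (a) and (\ref{E}) if $J$ is active; otherwise
$d_X$ is constant on $J$.

For the second, consider first a pair of intervals of length at most $1/4$,
with common endpoint $x$. If $x\notin(0,1)$, the intervals contain no node and
$\nabla_\pi d_X=0$. Otherwise $x$ is the midpoint of a dyadic
$J\subseteq[0,1)$ which contains both intervals. If $J$ is inactive, then
$|\nabla_\pi d_X|\le1$. If $J$ is active, then either the pair occurs in (b),
or it contains no node by (\ref{sep}). This settles short pairs. It also shows
that the means of $d_X$ over the intervals of level $2$, which take at most
four values, differ by at most $C\sqrt\Lambda$. The case of longer intervals
follows by averaging.

\section{The approximation scheme}\label{scheme}

\subsection{Separation of variables}

The following statement is the main step. Note that the error is relative and
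that it is uniform in $S$ and $T$.

\begin{proposition}\label{rank}
Let $J$ be active, let $\Gamma$ be the set of $J$-tame sets with a given label,
and let $S_0\in\Gamma$. From $S_0$ one can construct at most $K$ functions
$F_i:\Gamma\to\Q$, each computable in time polynomial in $L$ and $\Lambda$,
with the following property. For every $T\subseteq Y\setminus J$ such that
$S_0\cup T$ is tame, there are real numbers $\gamma_i(T)$ such that
\begin{equation}\label{lowrank}
e^{-\delta}\,W(S\cup T)\le\sum_i\gamma_i(T)F_i(S)\le e^{\delta}\,W(S\cup T)
\qquad(S\in\Gamma).
\end{equation}
\end{proposition}

We shall use twice an elementary estimate. For a bounded function $f$ and a
dyadic interval $Q$, put $b_Q(f)=|\<f\>_Q|+o_Q(f)$. If $\chi$ is a smooth
complex function, then
\begin{equation}\label{haar}
\Big|\frac1{|Q|}\int_Qf\chi\Big|\le
b_Q(f)\Big(\sup_Q|\chi|+|Q|\sup_Q|\chi'|\Big).
\end{equation}
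Indeed, on $Q$ we have the Haar expansion
$f-\<f\>_Q=\frac12\sum_{R\subseteq Q}(\nabla_Rf)(1_{R''}-1_{R'})$. The integral
of $(1_{R''}-1_{R'})\chi$ is at most $|R|^2\sup|\chi'|/4$ in modulus, and
$\sum_R|R|^2|\nabla_Rf|\le\sqrt2\,|Q|^2o_Q(f)$ by the Cauchy--Schwarz
inequality.

\begin{proof}[Proof of Proposition~\ref{rank}]
Write $J=[\alpha,\omega)$ and $f=h_S-h_{S_0}$. Since $|S|=|S_0|$, the function
$f$ vanishes outside $J$. For a function $h$ on $\R$, let $\hat h$ be
$h-h(\alpha)$ to the left of $J$ and $h-h(\omega)$ to the right of $J$. For a
bounded function $g$ on $\R\setminus J$, put
$$
\phi[g](z)=\int_{\R\setminus J}\frac{g(y)\,dy}{(z-y)^2}.
$$
If $y\notin J$ is a node, then $\phi[\hat h_{\{y\}}](x)=-1/(x-y)$. Integration
by parts therefore gives
\begin{equation}\label{field}
W(S\cup T)=\frac{W(S_0\cup T)}{W(S_0)}\;W(S)\,
\exp\Big(\beta\int_Jf\,\phi[\hat h_T]\Big).
\end{equation}

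\emph{The interior.} Let $\cal W$ consist of the intervals
$[\alpha+2^{-i}|J|,\alpha+2^{1-i}|J|)$, $2\le i\le\ell$, and of their mirror
images in $J$. By (\ref{sep}), $f$ vanishes outside their union. Each
$Q\in\cal W$ is at distance $|Q|$ from the complement of $J$. It is a half of
an interval $\tilde Q\in\partial J$ whose other half also belongs to
$\partial J$.

The equality of the labels and (\ref{D}) give $|\<f\>_R|\le3$ for
$R\in\partial J$, so that $|\<f\>_Q|\le9$. Moreover
$o_Q(f)\le2\,o_{\tilde Q}(f)$, and
$\|f\|_J\le\|d_S\|_J+\|d_{S_0}\|_J\le C\sqrt\Lambda$ by (a) and (\ref{E}).
Hence
\begin{equation}\label{inside}
\sum_{Q\in\cal W}b_Q(f)^2\le C\Lambda .
\end{equation}

\emph{The exterior.} Put $d=d_{S_0\cup T}$, so that
$\hat d=\hat h_T-\hat h^*$. We approximate $\hat d$ by a step function $g$
taken from a short list. We describe the construction to the left of $J$; the
right side is symmetric.

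Let $Q_i=[\alpha-2^{-i}|J|,\alpha)$ for $0\le i\le\ell$. These intervals belong
to $\partial Q_0$. The \emph{near} intervals are $P_i=Q_{i-1}\setminus Q_i$,
$1\le i\le\ell$. Put $g_i=\lfloor\<\hat d\>_{P_i}\rfloor$ and $g_{\ell+1}=0$.
Let $g$ be equal to $g_i$ on $P_i$, to $0$ on $Q_\ell$, and to $g_1$ to the
left of $Q_0$. By (\ref{sep}), $\hat d=0$ on $Q_\ell$. The mean of $d$ over
$Q_i$ differs from its mean over $P_i$ by $|\nabla_{Q_{i-1}}d|$, and from its
mean over $P_{i+1}$ by $\frac12|\nabla_{Q_i}d|$. By (\ref{tameA}) for $Q_0$,
\begin{equation}\label{net}
\sum_{i=1}^\ell|g_i-g_{i+1}|\le\ell+\frac32\sum_{i=0}^{\ell-1}|\nabla_{Q_i}d|
\le C_1\Lambda ,
\end{equation}
where $C_1$ depends only on $\beta$. Let $\cal G$ be the set of all integer
step functions of this shape whose jumps add up in absolute value to at most
$C_1\Lambda$ on each side of $J$. This set does not depend on $T$, and
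$|{\cal G}|\le K$ by (\ref{count}).

Consider the remainder $r=\hat d-g$. We have $|\<r\>_{P_i}|\le1$ and
$o_{P_i}(r)=o_{P_i}(d)\le2\,o_{Q_{i-1}}(d)$. Hence
\begin{equation}\label{near}
\sum_{P\text{ near}}b_P(r)^2\le C\Lambda .
\end{equation}
Tile the half-line to the left of $Q_0$ by \emph{far} dyadic intervals, as
follows. Start with an interval of length $|J|$, and move to the left, doubling
the length whenever the resulting interval is dyadic and keeping it otherwise.
Each length is used at most twice, so the $j$th far interval has length at
least $2^{j/2-1}|J|$. Each far interval $P$ is at distance at least $|P|$ from
$J$. In the sequence formed by $P_1$ and the far intervals, consecutive lengths
have ratio $1$ or $2$. By (\ref{tameB}), consecutive means of $d$ thus differ
by at most $C\sqrt\Lambda$, and $o_P(d)\le C\sqrt\Lambda$. It follows that
\begin{equation}\label{far}
b_P(r)\le Cj\sqrt\Lambda\qquad\text{for the $j$th far interval $P$}.
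\end{equation}

For $Q\in\cal W$ with midpoint $x_Q$, the function $\phi[r]$ is holomorphic in
a neighbourhood of the disc $|z-x_Q|\le|Q|$. Let $M_Q$ be the maximum of
$|Q|\,|\phi[r]|$ on this disc. If $z$ is in the disc and $y$ is in a near or
far interval $P$, then $|z-y|\ge|P|+|Q|/2$. By (\ref{haar}) with
$\chi(y)=(z-y)^{-2}$,
$$
M_Q\le C\sum_Pb_P(r)\,\frac{|P||Q|}{(|P|+|Q|)^2}
\le C\sum_Pb_P(r)\min\Big(\frac{|P|}{|Q|},\frac{|Q|}{|P|}\Big).
$$
By (\ref{far}), the far intervals contribute at most $C\sqrt\Lambda\,|Q|/|J|$.
Each length occurs at most twice in $\cal W$, and at most twice among the near
intervals of the two sides. Convolution by $2^{-|i|}$ is bounded on
$\ell^2(\Z)$, so (\ref{near}) yields
\begin{equation}\label{outside}
\sum_{Q\in\cal W}M_Q^2\le C\Lambda .
\end{equation}

\emph{The expansion.} For $Q\in\cal W$ and $t\ge1$, introduce the rational
numbers
$$
u_{Q,t}(S)=\frac1{|Q|}\int_Qf(x)\Big(\frac{x-x_Q}{|Q|}\Big)^{t-1}dx .
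$$
By (\ref{haar}), $|u_{Q,t}|\le4t\,2^{-t}b_Q(f)$. Expanding $\phi[r]$ in a
Taylor series at each $x_Q$, we get
$$
\int_Jf\,\phi[r]=\sum_{t\ge1}\Phi_t,\qquad
\Phi_t=\sum_{Q\in\cal W}v_{Q,t}\,u_{Q,t}(S).
$$
The real numbers $v_{Q,t}$ do not depend on $S$, and $|v_{Q,t}|\le M_Q$ by
Cauchy's estimate. From (\ref{inside}) and (\ref{outside}) we obtain
$|\Phi_t|\le Ct\,2^{-t}\Lambda$. The series
$$
\Psi(z)=\exp\Big(\beta\sum_{t\ge1}\Phi_tz^t\Big)=\sum_{j\ge0}\Psi_jz^j
$$
is thus bounded by $e^{C\Lambda}$ on $|z|\le3/2$, and
$\Psi(1)\ge e^{-C\Lambda}$. Recall that $\log(1/\delta)\le\Lambda$. For
$\kappa=C_2\Lambda$, with a large integer $C_2$ depending only on $\beta$, we
therefore have
\begin{equation}\label{trunc}
\Big|\Psi(1)-\sum_{j\le\kappa}\Psi_j\Big|\le2e^{C\Lambda}(2/3)^\kappa
\le\frac\delta4\,\Psi(1).
\end{equation}
The truncated sum is a linear combination, with coefficients independent of
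$S$, of the monomials $u^\nu=\prod u_{Q,t}^{\nu_{Q,t}}$ such that
$\sum t\,\nu_{Q,t}\le\kappa$. For any $s>0$, the number of these monomials is
at most
$$
e^{s\kappa}\prod_{t\ge1}(1-e^{-st})^{-2\ell}
\le\exp\Big(s\kappa+\frac{\pi^2\ell}{3s}\Big),
$$
which is at most $K$ for $s=\sqrt{\ell/\kappa}$.

Finally, for $g\in\cal G$ put
$$
\rho_g(S)=W(S)\exp\Big(\beta\int_Jf\,\phi[\hat h^*+g]\Big).
$$
The functions $f$ and $\hat h^*+g$ are rational step functions which vanish
near $\alpha$ and $\omega$. So $\log\rho_g(S)$ is an explicit rational
combination of logarithms of rational numbers. Its length and its magnitude are
polynomial in $L$ and $\Lambda$, and in polynomial time we can compute a
rational $\tilde\rho_g(S)$ within a factor $e^{\delta/2}$ of $\rho_g(S)$. For
the function $g$ attached to $T$, (\ref{field}) says that $W(S\cup T)$ is
$\rho_g(S)\Psi(1)$ times a factor independent of $S$. By (\ref{trunc}), the
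functions $F_{g,\nu}=\tilde\rho_g\,u^\nu$ satisfy (\ref{lowrank}).
\end{proof}

\subsection{Recombination}\label{recomb}

We now approximate the sum $Z^{\rm tame}$ of $W(X)$ over the tame sets of size
$n$. A \emph{table} for an interval $J$ of the tree is a nonnegative rational
function $c_J$ on the $J$-tame sets, stored as the list of its nonzero values.
A leaf contains at most one node, and we give the value $1$ to each subset of
its nodes. The active intervals are then treated from the bottom up, each in
three steps.
\begin{enumerate}
\item Put $c(S'\cup S'')=c_{J'}(S')c_{J''}(S'')$, and discard the sets which
fail the test at $J$.
\item Group the remaining sets by their labels. In each group choose a set
$S_0$, form the functions $F_i$ of Proposition~\ref{rank}, and find a vertex
$\tilde c$ of the polyhedron
\begin{equation}\label{LP}
\tilde c\ge0,\qquad
\sum_S\tilde c(S)F_i(S)=\sum_Sc(S)F_i(S)\quad\text{for all }i,
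\end{equation}
where $S$ runs over the group.
\item Obtain $c_J$ by rounding each value of $\tilde c$, within a factor
$e^\delta$, to a dyadic number with $O(\Lambda)$ significant bits.
\end{enumerate}
The polyhedron contains $c$ and lies in an orthant, so it has a vertex. A
vertex has at most as many nonzero coordinates as there are functions $F_i$. As
there are at most $K$ labels, every table has at most $K$ entries, with a
constant in $K$ which is the same at all levels.

At any moment, the intervals whose tables have been built but not yet used form
a partition $\cal P$ of $[0,1)$. Consider
$$
Z({\cal P})=\sum_{\substack{X\text{ tame}\\|X|=n}}W(X)
\prod_{J\in\cal P}c_J(X\cap J).
$$
Initially this is $Z^{\rm tame}$, and step 1 does not change it. To follow
step 2, write $X=S\cup T$ with $S=X\cap J$, and fix $T$ and the label of $S$.
By Lemma~\ref{subst}, either all the sets $S\cup T$ so obtained are tame of
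size $n$, or none is. In the first case, (\ref{lowrank}), (\ref{LP}) and the
nonnegativity of $c$ and $\tilde c$ show that $\sum\tilde c(S)W(S\cup T)$ is
within a factor $e^{2\delta}$ of $\sum c(S)W(S\cup T)$. The other tables
contribute a nonnegative factor which depends only on $T$. So the three steps
change $Z({\cal P})$ by a factor between $e^{-3\delta}$ and $e^{3\delta}$.
Observe that the numbers $\gamma_i(T)$ are never computed.

At the end, $\cal P$ consists of the root, and all the sets in its table are
tame. We evaluate the weights of those of size $n$ within a factor $e^\delta$
and form the sum $Z({\cal P})$. The result $\hat Z$ satisfies
\begin{equation}\label{out}
e^{-4NB\delta}Z^{\rm tame}\le\hat Z\le e^{4NB\delta}Z^{\rm tame}.
\end{equation}

It remains to bound the cost. A vertex of (\ref{LP}) can be found in time
polynomial in the bit length of the system \cite{GLS}. Let $H_J$ be the least
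nonnegative integer such that the values of $c_J$ are multiples of $2^{-H_J}$
and do not exceed $2^{H_J}$. By Cramer's rule, $\tilde c$ is the image of $c$
under a rational matrix formed from minors of $(F_i(S))$, and this matrix has
bit length at most $K$. Hence $H_J\le H_{J'}+H_{J''}+K$, so that $H_J\le NBK$
throughout. The whole computation therefore takes at most
$\exp(C\sqrt{\ell\Lambda})$ bit operations.

\subsection{Construction of the guides}\label{guides}

Take $\eta=\min(\varepsilon,1/10N)$ and $\delta=\eta/10NB$. By (\ref{prob}) and
(\ref{out}), a guide for $\mu_n$ yields an approximation $\hat Z$ of $Z_n$
within a factor $e^\eta$.

It also yields a guide for $\mu_{n+1}$. Given a node $y$, run the computation
again with the empty set removed from the table of the leaf which contains $y$.
The output $\hat Z_y$ approximates, as in (\ref{out}), the sum of $W$ over the
tame sets of size $n$ which contain $y$. The ratio $\hat Z_y/\hat Z$ is thus
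within $2\eta$ of $\mu_n(y\in X\mid X\text{ tame})$. By (\ref{prob}), it is
within $3\eta$ of $\mu_n(y\in X)$. Let $m_y$ be the multiple of $1/N$ in
$[0,1]$ nearest to this ratio. Then $|m_y-\mu_n(y\in X)|\le1/N$, which implies
(\ref{guide}) with $n+1$ in place of $n$.

The zero function is a guide for $\mu_1$. We therefore reach $Z_n$ after at
most $n(N+1)$ runs of the computation of Section~\ref{recomb}. Since
$\ell\le C\log L$ and $\Lambda\le C\log(L/\varepsilon)$, the total cost is
bounded by (\ref{time}). This completes the proof of Theorem~\ref{main}. \qed

\section{Examples}

In this section $\theta>0$ is fixed and arbitrary. All the terms of (\ref{Z})
are positive. So if the weights and the differences of nodes are changed by
factors between $e^{-\eta}$ and $e^{\eta}$, then $\log Z_n$ changes by at most
$(n+\beta n^2)\eta$. The bound $L^{O(1)}\varepsilon^{-\theta}$ therefore remains
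valid for irrational data, provided that rational approximations with this
relative accuracy can be computed in time polynomial in $L$ and $\log(1/\eta)$.

\subsection{Hyperpfaffians and Hankel hyperdeterminants}

Let $\Delta$ be the Vandermonde determinant. The average of
$\Delta(x_1,\dots,x_n)^{2m}$ over independent uniform points of $Y$ is
$n!\,Z_n/N^n$, with $w=1$ and $\beta=2m$. This is the quantity expressed in
\cite{LT1} as a hyperpfaffian of power sums, and Theorem~\ref{main} applies to
it directly.

One can also start from the moments alone. The Hankel hyperdeterminant of order
$2m$ of a sequence $(c_j)$ is
\begin{equation}\label{hank}
\frac1{n!}\sum_{\sigma_1,\dots,\sigma_{2m}}{\rm sgn}(\sigma_1\cdots\sigma_{2m})
\prod_{i=0}^{n-1}c_{\sigma_1(i)+\cdots+\sigma_{2m}(i)},
\end{equation}
where the $\sigma_j$ are permutations of $\{0,\dots,n-1\}$. Put $N=m(n-1)+1$.
\emph{For fixed $m$, if $c_0,\dots,c_{2N-2}$ are rational numbers of total bit
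length $L$ and the matrix $(c_{i+j})_{0\le i,j<N}$ is positive definite, then
(\ref{hank}) can be computed within a factor $e^\varepsilon$ in deterministic
time $L^{O(1)}\varepsilon^{-\theta}$.}

Indeed, set $c_{2N-1}=0$, and let $p_0,\dots,p_N$ be the monic orthogonal
polynomials of the sequence. Their coefficients are rational and can be
computed in polynomial time. By Gaussian quadrature, $p_N$ has $N$ simple real
roots, and the measure giving to each root $y$ the mass
$$
w(y)=\Big(\sum_{j<N}p_j(y)^2/\|p_j\|^2\Big)^{-1}
$$
has moments $c_0,\dots,c_{2N-1}$. Expanding $\Delta^{2m}$ shows, as in
\cite{LT2}, that (\ref{hank}) is the sum $Z_n$ for these nodes and weights. The
roots are separated by at least $2^{-L^{O(1)}}$ and can be approximated in time
polynomial in $L$ and the number of bits required. The same holds for $1/w(y)$,
which is at least $1/c_0$. So the remark above applies.

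{\footnotesize
\begin{example}
For $m=3$ and $n=2$, (\ref{hank}) is $c_0c_6-6c_1c_5+15c_2c_4-10c_3^2$, and the
quadrature has four nodes. For general $n$, this is the case $\beta=6$, the
first even value beyond de Bruijn's formulas.
\end{example}}

\subsection{Correlations and exact sampling}

Let $A$ and $A'$ be disjoint sets of nodes. Then
\begin{equation}\label{corr}
\mu_n(A\subseteq X,\ A'\cap X=\emptyset)=W(A)\,Z'_{n-|A|}/Z_n ,
\end{equation}
where $Z'$ refers to the nodes $Y\setminus(A\cup A')$ and to the weights
$w(y)\prod_{a\in A}|y-a|^\beta$. The probability is zero unless
$|A|\le n\le N-|A'|$. Thus \emph{all correlation functions and gap
probabilities can be computed within a factor $e^\varepsilon$ in deterministic
time $L^{O(1)}\varepsilon^{-\theta}$}, however small they are.

Moreover, \emph{$\mu_n$ can be sampled exactly, from fair random bits, in
expected time $L^{O(1)}$}. As in the reduction of sampling to counting
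\cite{JVV}, we decide the nodes one after the other. The conditional
probability $p$ that the next node is occupied is a ratio of two quantities
(\ref{corr}). It can be computed within $2^{-k}$ in time $L^{O(1)}2^{k/2}$. We
occupy the node if $U<p$, where $U$ is uniform on $[0,1]$. To make the
comparison, we compute $p$ and $U$ within $2^{-k}$ for $k=1,2,\dots$, until the
answer is certain. Stage $k$ is reached with probability $O(2^{-k})$, so the
expected cost is $L^{O(1)}\sum_k2^{-k/2}$.

\section{Generalizations}

\subsection{Continuous weights}

Let $w$ be a nonnegative rational step function with bounded support and bit
length $L$. The integral
\begin{equation}\label{cont}
\int_{\R^n}|\Delta(x_1,\dots,x_n)|^\beta\prod_iw(x_i)\,dx_i
\end{equation}
can be computed within a factor $e^\varepsilon$ in deterministic time
polynomial in $L$, $n$ and $1/\varepsilon$.

To prove this, let $I$ be a step of $w$, and let $p$ be a real polynomial of
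degree less than $n$. Put $m=\max_I|p|$. The variation of $|p|^\beta$ on $I$ is
at most $2n\,m^\beta$. By Markov's inequality for polynomials,
$|p'|\le2n^2m/|I|$ on $I$. So $|p|\ge m/2$ on a subinterval of length
$|I|/4n^2$, and $\int_I|p|^\beta\ge2^{-\beta-2}n^{-2}|I|\,m^\beta$. The midpoint
rule with $M$ points therefore evaluates $\int_I|p|^\beta$ with relative error
at most $2^{\beta+3}n^3/M$. We apply this on every step, to one variable at a
time. With $M$ of order $n^4/\varepsilon$, the integral (\ref{cont}) is within
a factor $e^{\varepsilon/2}$ of $n!$ times a sum of the form (\ref{Z}).

\subsection{The circle}

If $z=(1+iy)/(1-iy)$ and $z'=(1+iy')/(1-iy')$ with $y,y'$ real, then
$$
|z-z'|=\frac{2\,|y-y'|}{\sqrt{(1+y^2)(1+y'^2)}} .
$$
After a rotation which avoids the point $-1$, a log-gas on the unit circle is
therefore a log-gas on the line with modified weights, and the preceding
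results apply to it. In particular they apply to the lattice gas on the roots
of unity, at any density and in any external field.

We have not tried to optimize the constant $C_\beta$, and the algorithm is not
meant to be practical. It also says nothing about exact evaluation. The order
of the real line is used in (\ref{sort}), and the positivity of the weights
both in (\ref{tau}) and in the recombination. Nodes in the complex plane and
weights of variable sign would thus require other ideas.

\begin{thebibliography}{99}\small

\bibitem{AKKK} R. Achutha, D. Kim, Y. Kimura and T. Kuwahara, {\it Provably
efficient simulation of 1D long-range interacting systems at any temperature},
arXiv:2409.02819.

\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant, {\it
Log-concave polynomials II: high-dimensional walks and an FPRAS for counting
bases of a matroid}, Proc. 51st ACM STOC (2019), 1--12.

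\bibitem{Ar} S. Arora, {\it Polynomial time approximation schemes for Euclidean
traveling salesman and other geometric problems}, J. ACM {\bf 45} (1998),
753--782.

\bibitem{Ba} A. I. Barvinok, {\it New algorithms for linear $k$-matroid
intersection and matroid $k$-parity problems}, Math. Programming {\bf 69}
(1995), 449--470.

\bibitem{BKM} J. Baslingker, M. Krishnapur and M. Madiman, {\it Log-concavity
in one-dimensional Coulomb gases and related ensembles}, arXiv:2412.15116.

\bibitem{dB} N. G. de Bruijn, {\it On some multiple integrals involving
determinants}, J. Indian Math. Soc. {\bf 19} (1955), 133--151.

\bibitem{DE} I. Dumitriu and A. Edelman, {\it Matrix models for beta
ensembles}, J. Math. Phys. {\bf 43} (2002), 5830--5847.

\bibitem{GR} L. Greengard and V. Rokhlin, {\it A fast algorithm for particle
simulations}, J. Comput. Phys. {\bf 73} (1987), 325--348.

\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver, {\it Geometric
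Algorithms and Combinatorial Optimization}, Springer, 1988.

\bibitem{HKS} D. Halikias, B. Klartag and B. A. Slomka, {\it Discrete variants
of Brunn--Minkowski type inequalities}, arXiv:1911.04392.

\bibitem{JVV} M. Jerrum, L. Valiant and V. Vazirani, {\it Random generation of
combinatorial structures from a uniform distribution}, Theoret. Comput. Sci.
{\bf 43} (1986), 169--188.

\bibitem{Jo} S. G. G. Johnston, {\it Log-concavity and concentration bounds for
$\beta$-ensemble gaps}, arXiv:2601.04869.

\bibitem{KL} B. Klartag and J. Lehec, {\it Poisson processes and a log-concave
Bernstein theorem}, Studia Math. {\bf 247} (2019), 85--107.

\bibitem{LL} C. Litterer and T. Lyons, {\it High order recombination and an
application to cubature on Wiener space}, Ann. Appl. Probab. {\bf 22} (2012),
1301--1327.

\bibitem{LT1} J.-G. Luque and J.-Y. Thibon, {\it Pfaffian and hafnian
identities in shuffle algebras}, Adv. in Appl. Math. {\bf 29} (2002), 620--646.

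\bibitem{LT2} J.-G. Luque and J.-Y. Thibon, {\it Hankel hyperdeterminants and
Selberg integrals}, J. Phys. A {\bf 36} (2003), 5267--5292.

\bibitem{Ma} B. Maurey, {\it Some deviation inequalities}, Geom. Funct. Anal.
{\bf 1} (1991), 188--197.

\bibitem{OM} N. Ohsaka and T. Matsuoka, {\it Computational complexity of
normalizing constants for the product of determinantal point processes},
arXiv:2111.14148.

\bibitem{SW} C. D. Sinclair and J. M. Wells, {\it Hyperpfaffian correlations
for beta-ensembles: beta an even square integer}, arXiv:2509.05487.

\end{thebibliography}
\end{document}
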